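\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Dg}{\mathbf{D}}
\newcommand{\Fo}{\mathbf{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Kb}{\mathrm{K}^b}
\newcommand{\Link}{\mathrm{Link}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
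\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A categorification of the skein algebra of the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $N\geq 2$ we construct a monoidal categorification of the $\gl_N$ skein algebra of the torus. We show that Khovanov--Rozansky homology defines a monoidal functor to it, on links and link cobordisms in the thickened torus. The category consists of foams, with the boundary parallel tori acting as generic scalars. Its simple objects are images of extremal weight projectors, and their tensor products obey a product-to-sum rule. For $N=2$ this rule categorifies the formula of Frohman and Gelca.
\end{abstract}

\maketitle

\section{Introduction}

The representation ring of $GL_N$ is the ring of symmetric Laurent polynomials in $N$ variables. It has two standard bases:
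\begin{itemize}
\item the Schur polynomials, which are the characters of the simple representations;
\item the orbit sums, which are the characters of their extremal weight spaces.
\end{itemize}
Orbit sums have by far the simpler multiplication rule. Queffelec and Wedrich \cite{QW18,QW24} lifted them to diagrammatic idempotents, called \emph{extremal weight projectors}.

Their motivation was a non-commutative version of this ring, in which the exponents are homology classes on the oriented torus $\T$. Let $H=H_1(\T;\Z)$, with intersection form $\la\,,\ra$. Fix $N\geq 2$, put $u=t^{-1}q^N$ and $w=q^{N-1}$, and define for $h,h'\in H^N$
\[
\omega(h,h')=u^{\sum_{i\neq j}\la h_i,h'_j\ra}\;w^{\sum_i\la h_i,h'_i\ra}.
\]
Let $\mathbb{T}_N$ be the $\Z[q^{\pm1}]$-algebra with basis $X^h$, $h\in H^N$, and product $X^hX^{h'}=\omega(h,h')|_{t=-1}\,X^{h+h'}$. Its $\Sy_N$-invariant part has a basis of orbit sums $m_h$ and is an integral form of the $\gl_N$ skein algebra of $\T$. For $N=2$, the elements $p_x=X^{(x,0)}+X^{(0,x)}$ satisfy
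\begin{equation}\label{eq:FG}
p_x\,p_y=q^{d}\,p_{x+y}+q^{-d}\,p_{x-y}\,m_{(y,y)},\qquad d=\la x,y\ra .
\end{equation}
This is the $\gl_2$ form of the product-to-sum formula of Frohman and Gelca \cite{FG00}. Extremal weight projectors were introduced in order to categorify this algebra and this formula. In this paper we do so, for all $N$.

\subsection{Main results}
Let $K=\Q(e_1,\dots,e_N)$. We define a graded $K$-linear category $\C$ of $\gl_N$ foams in $\T\times[0,1]$, in which the boundary parallel torus with label $k$ acts as the scalar $e_k$. We write $\Kb(\C)$ for its bounded homotopy category, and $q$ and $t$ for the shifts of the internal and the homological grading. Let $\Link(\T)$ be the category of oriented links in the thickened torus and oriented cobordisms up to isotopy. It is monoidal under the superposition $\star$.

\begin{theorem}\label{thm:main}
The category $\Kb(\C)$ has a monoidal structure with the following properties.
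\begin{enumerate}
\item The Khovanov--Rozansky complex is a monoidal functor
\[\Kh\colon\Link(\T)\to\Kb(\C).\]
A link in a ball is sent to its usual $\gl_N$ homology, tensored with the unit object.
\item The category $\C$ is semisimple. Up to shifts, its simple objects $M_h$ are indexed by $H^N/\Sy_N$. They are images of extremal weight projectors on superposed cables of simple closed curves.
\item Fix a set of representatives for $H^N/\Sy_N$. Then
\[
M_h\otimes M_{h'}\cong\bigoplus\omega(k,k')\,M_{k+k'},
\]
summed over all $k\in\Sy_Nh$ and $k'\in\Sy_Nh'$ such that $k+k'$ is a representative.
\item There is an algebra isomorphism $K_0(\Kb(\C))\cong\mathbb{T}_N^{\Sy_N}$ with $[M_h]\mapsto m_h$. The map $L\mapsto[\Kh(L)]$ identifies the skein algebra $\Sk_N(\T)$ with $K_0(\Kb(\C))\otimes\Q(q)$.
\end{enumerate}
\end{theorem}

Write $P_x=M_{(x,0,\dots,0)}$ for $x\neq0$, and let $P_0$ be the sum of $N$ unit objects. If $x=k\gamma$ with $\gamma$ primitive and $k>0$, then $P_x$ is the extremal weight projector on $k$ parallel copies of $\gamma$.

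\begin{corollary}\label{cor:FG}
For $N=2$ and $x,y\in H$, with $d=\la x,y\ra$, we have
\[
P_x\otimes P_y\;\cong\; q^{d}\,P_{x+y}\;\oplus\; q^{-d}\,P_{x-y}\otimes M_{(y,y)}.
\]
\end{corollary}

Part (1) also gives a K\"unneth formula for links that are far from being split.

\begin{corollary}\label{cor:kunneth}
There is a functorial link homology $\bigoplus_{h\in H^N}\mathcal{H}(L,h)$ for links in the thickened torus. It is bigraded and finite-dimensional, it extends $\gl_N$ homology, and there are natural isomorphisms
\[
\mathcal{H}(L\star L',k)\cong\bigoplus_{h+h'=k}\omega(h,h')\;\mathcal{H}(L,h)\otimes\mathcal{H}(L',h').
\]
\end{corollary}

\subsection{Skein algebras}
The skein algebra $\Sk_N(\T)$ is spanned over $\Q(q)$ by oriented links in the thickened torus. The relations are
\begin{equation}\label{eq:skein}
q^{-N}\sigma_+-q^{N}\sigma_-=(q^{-1}-q)\,I,\qquad \bigcirc=[N],
\end{equation}
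together with the vanishing of the antisymmetrizer on $N+1$ strands. Here $\sigma_\pm$ are the two crossings and $I$ is their oriented smoothing. The algebra is graded by $H$. It differs from the version for framed links by a $2$-cocycle on $H$, so both have the same graded ideals.

Morton and Samuelson \cite{MS17} extended the Frohman--Gelca presentation to the HOMFLY-PT skein algebra. Gunningham, Jordan and Vazirani \cite{GJV23} proved that the $GL_N$ skein algebra of $\T$, for generic $q$, is the algebra of $\Sy_N$-invariants in a quantum torus. We use their theorem once, for the injectivity in Theorem~\ref{thm:main}(4).

\subsection{Positive bases and categorification}
Thurston \cite{Thu14} conjectured that Chebyshev polynomials of simple closed curves give positive bases of skein algebras, and asked for a monoidal categorification that explains this. The positivity conjecture has since been settled by other means \cite{MQ23,Pos26}. The notion of categorification used here is the one proposed in \cite{QW18}: a monoidal category together with a monoidal link homology functor.

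The closest earlier results are the following.
\begin{itemize}
\item In \cite{QW18}, the Frohman--Gelca formula is categorified for two curves of the same slope. The $\gl_N$ projectors are constructed in \cite{QW24}.
\item In \cite{QW21}, a $\gl_2$ link homology functor is defined for thickened surfaces, refining \cite{APS04}. The monoidal structure and the general formula on the torus are left as conjectures.
\item Queffelec \cite{Que22} proved that $\gl_2$ webs and foams can be superposed. This gives a bifunctor from webs to complexes, but not a monoidal structure on complexes.
\item Allegretti, Kim and Shan \cite{AKS25} categorified Kauffman bracket skein algebras in genus zero by coherent sheaves. Traces of affine Hecke categories are related to the elliptic Hall algebra in \cite{GN23,BLM26}.
\end{itemize}

Our starting point is that translations of the torus act naturally on all link complexes. Once the parallel tori are generic, the eigenvalues of the translations split every complex into weight parts. The superposition of two webs of given weights turns out to be concentrated in a single homological degree. This removes the higher homotopies that otherwise obstruct a monoidal structure. The argument is specific to the torus, and we make no claim about higher genus.

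Several tools are borrowed. We check movie moves in the generic deformation, as in \cite{Bla10,ETW18,Que22}. For other naturality results on passing a strand over a tangle, see \cite{MWW22,LMRSW24}. The symmetric group action on cables goes back to \cite{GLW18,GW23}, and the use of rotated annular diagrams to \cite{QW18}. Our evaluation of closed foams is a twisted form of the Robert--Wagner formula \cite{RW20}; compare the anchored foams of \cite{AK23}.

\section{Toric foams and extremal weight projectors}

\subsection{Foam categories}
A \emph{diagram}, in a disc or in $\T$, is a generically immersed compact oriented $1$-manifold whose double points are marked as crossings $\sigma_\pm$ or as \emph{vertices} $B$. A vertex stands for two strands that merge into a $2$-labelled edge and split again. A \emph{web} is a diagram without crossings, and a \emph{tangle} is a diagram without vertices. The superposition $X\star Y$ has $X$ on top. An iterated superposition is called a \emph{stack}, and its factors are called \emph{layers}. We orient $\T$ so that the signed number of crossings between $X$ and $Y$ in $X\star Y$ is $\la X,Y\ra$.

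Let $R=\Q[x_1,\dots,x_N]^{\Sy_N}$ with $\deg x_i=2$. Over a disc we use the graded $R$-linear category of $\gl_N$ foams \cite{QR16,RW20,ETW18}. A diagram $X$ determines a complex of webs $\br{X}$ by the rules
\[
\br{\sigma_+}=\big[\,q^NB\to q^{N-1}I\,\big],\qquad
\br{\sigma_-}=\big[\,q^{1-N}I\to q^{-N}B\,\big],
\]
with $I$ in homological degree zero. The differentials are the unzip and the zip foam. Thus there are exact triangles
\begin{equation}\label{eq:tri}
wI\to\sigma_+\to uB,\qquad\qquad u^{-1}B\to\sigma_-\to w^{-1}I .
\end{equation}
We allow morphisms of any bidegree and use the Koszul sign rule throughout. We need three known facts about diagrams in a disc; see \cite{KR08,QR16,RoW16,ETW18}.

\begin{enumerate}
\item[(F1)] Morphism spaces between webs are finitely generated free $R$-modules, and the MOY relations lift to isomorphisms. In particular $BB\cong[2]B$, and closing one strand of $I$ or $B$ gives $[N]$ or $[N-1]$ copies of a strand. There is a monoidal functor from Soergel bimodules for $\Sy_k$ to summands of webs with $k$ parallel strands. The bimodule $B^{(k)}$ of the longest element goes to the web that merges all $k$ strands and splits them again. This web is zero for $k>N$.

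\item[(F2)] Tangle cobordisms induce well-defined homotopy classes of chain maps. Up to homotopy equivalence, strands slide over and under vertices. The space of all morphisms from $\br{X}$ to $\br{Y}$ in the homotopy category is a shift of the homology of the closed diagram glued from $Y$ and the mirror image of $X$.

\item[(F3)] Over the field $\Q(x_1,\dots,x_N)$, a diagram splits according to its \emph{colorings} by the eigenvalues $x_i$ of the dots. Colors follow the strands through crossings. At a vertex, two different colors enter and the same two leave. If they do not cross there, the zip $I\to B$ is an isomorphism. If they do, the maps $\sigma_+\to B\to\sigma_-$ are isomorphisms up to shift. The morphisms between two colored diagrams form a space of total dimension one if the boundary colors agree, and vanish otherwise. Isotopies and Morse moves are non-zero on the colorings that they respect.
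\end{enumerate}

We refer to computations over $\Q(x_1,\dots,x_N)$ as \emph{deformed}. A pair of diagrams in a disc is \emph{tame} if the morphisms between their complexes form a torsion-free $R$-module. An equation between such morphisms can be checked in the deformed theory. By (F1) and (F2), two stacks of webs are tame if corresponding layers have the same endpoints. So are the pairs that occur in \eqref{eq:tri} and in Morse and Reidemeister moves. Adding a strand above or below both diagrams preserves tameness, since it adds a split unknot to the closed diagram.

\begin{definition}
The graded $R$-linear category $\Dg$ has diagrams on $\T$ as objects. Its morphisms are generated by isotopies of diagrams within the surface, and by \emph{coupons}. A coupon is a morphism $\br{X}\to\br{Y}$ in the homotopy category, for a tame pair $X,Y$ in an embedded disc. The relations are:
\begin{itemize}
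\item isotopies compose by concatenation and depend only on their homotopy classes;
\item a coupon commutes with isotopies that carry its disc along, and with coupons in disjoint discs;
\item a linear combination of composites supported in a disc vanishes if it vanishes in the homotopy category over that disc.
\end{itemize}
The category $\Fo$ is defined in the same way, using only webs.
\end{definition}

Thus $\Fo$ is the category of foams in $\T\times[0,1]$ modulo local relations, in a presentation that keeps all edges of higher label inside vertices and coupons. A foam defines a morphism if, outside finitely many balls, it is locally the product of a web and an interval. This morphism depends only on the isotopy class of the foam, because isotopies fragment into isotopies supported in small balls. We adjoin direct sums and shifts without further mention.

There are functors $\Fo\to\Dg$ and $\br{-}\colon\Dg\to\Kb(\Fo)$. Since movie moves are local, (F2) gives a functor $\Link(\T)\to\Dg$.

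\subsection{Superposition}
Suppose that we resolve the crossings within some layers of a stack. The complex of the stack is then glued from a cube of complexes of stacks in which these layers are webs. The cube is partially ordered. It also filters the complex by \emph{height}, the homological degree contributed by the resolved crossings.

\begin{proposition}\label{prop:stack}
Superposition makes $\Dg$ a monoidal category and $\Link(\T)\to\Dg$ a monoidal functor. Moreover:
\begin{enumerate}
\item An isotopy of a layer is represented by a chain map that is triangular with respect to the cube. Its diagonal entries are given by the same isotopy of the resolved stacks.
\item A morphism $f$ of homological degree zero in a resolved layer is represented by a filtered chain map. Its associated graded map is obtained by stacking the entries of $\br{f}$ with the other layers.
\end{enumerate}
\end{proposition}

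\begin{proof}
Let $X$ be a diagram in a disc, and add a strand above or below it. Write $X_l$ and $X_r$ for the diagrams with this strand to the left and to the right of $X$. We construct isomorphisms $\beta_X\colon\br{X_l}\to\br{X_r}$. For tangles they are given by (F2).

Up to a scalar, the map $wI\to\sigma_+$ is induced by a band cobordism, since both maps are non-zero elements of a one-dimensional space. So it commutes with $\beta$. Completing to a morphism of triangles gives an isomorphism $\beta_B$. The degree zero morphisms $\br{B_l}\to\br{B_r}$ form a line, so $\beta_B$ is determined by the fact that it commutes with the unzip. In the same way, the triangle of $\sigma_-$ gives an isomorphism that commutes with the zip. The two isomorphisms agree, because the composite $I\to B\to I$ is a non-zero difference of dots and commutes with $\beta_I$. Hence $\beta$ commutes with all maps in the triangles \eqref{eq:tri}. Conversely, $\beta_B$ and $\beta_I$ extend to a triangular map between the cones. This map is homotopic to $\beta_{\sigma_\pm}$, since both lie in a one-dimensional space and commute with the non-zero map from or to $I$.

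A generic isotopy of one layer of a stack is a sequence of Reidemeister II moves and of passes of a strand across a double point. We assign to it the composite of the corresponding coupons. This also defines $\beta_X$ for every $X$. Two kinds of relation have to be checked:
\begin{enumerate}
\item[(a)] the relations from codimension two events in a generic homotopy of isotopies;
\item[(b)] the naturality of $\beta$ with respect to coupons.
\end{enumerate}
Apart from the commutation of distant moves, each event in (a) takes place in a small disc, which meets every layer in an arc, a double point or not at all. So (a) and (b) are equations for tame pairs. We check them in the deformed theory, one coloring at a time.

By (F3), the zips and the maps in \eqref{eq:tri} identify every colored diagram with a colored tangle, and these identifications commute with $\beta$. Therefore (a) follows from (F2). For (b), take two colored tangles with the same boundary colors. Crossing changes between different colors sort the colors into layers, and the layers of the two tangles are then related by cobordisms. The resulting morphism is non-zero, so it spans the morphism space. It commutes with $\beta$, because cobordisms and the maps $\sigma_+\to B\to\sigma_-$ do. This proves (b).

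To apply a coupon in one layer of a stack, we shrink its disc by an isotopy until it misses the other layers, apply the coupon, and reverse the isotopy. By (a) and (b), the result does not depend on the choices, and morphisms in different layers commute. The defining relations of $\Dg$ are respected, since a relation in a disc can be shrunk away from the other layers in the same manner. The construction applies to any number of layers, which gives associativity. Any two small perturbations that make the layers transverse are canonically isomorphic, by (a). Thus $\Dg$ is monoidal. On link cobordisms, the construction reads off the movie of the superposed cobordism.

Statement (1) follows from the triangular form of $\beta_{\sigma_\pm}$. Statement (2) holds for isotopies by (1), and it is clear for coupons that miss the other layers.
\end{proof}

We will often use two consequences of (2). First, a morphism between webs acts in any stack through its value in $\Fo$, even if it passes through diagrams with crossings. Second, an element $e$ of the commutative ring $E=\End_{\Fo}(\emptyset)$ defines a natural endomorphism $e\star W$ of all webs $W$, and its termwise action on $\br{X}$ agrees with $e\star X$. We always regard $\Fo$ as $E$-linear through this action \emph{from the top}.

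\subsection{Parallel curves}\label{sec:par}
A primitive class $\gamma\in H$ will also denote a straight oriented curve in that class, which we call a \emph{line}. For $a\in H$, translating a diagram along $a$ is a closed isotopy. It defines an automorphism $\tau_a$, which is natural for all morphisms of $\Dg$. On a line we have $\tau_a=D^{\la\gamma,a\ra}$, where $D$ moves the line once across the torus.

Write $\T=\mathbb{S}^1\times\mathbb{S}^1$, with the first factor along $\gamma$. A tangle $Z$ in a thickened annulus gives a cobordism $\mathbb{S}^1\times Z$ between stacks of copies of $\gamma$ and $-\gamma$. These stacks are webs, so we obtain morphisms in $\Fo$. They include $D$.

\begin{lemma}\label{lem:sym}
These morphisms generate a rigid symmetric monoidal category with tensor product $\star$, in which $\dim\gamma=N$ and $\Lambda^{N+1}\gamma=0$. The elements $e_k=\tr(\Lambda^kD)\in E$ do not depend on $\gamma$, and $e_k\star\gamma=\gamma\star e_k$.
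\end{lemma}

\begin{proof}
For a web $P$ in the annulus, let $[P]$ be the foam $\mathbb{S}^1\times P$. Suppose that $P$ decomposes locally as a sum of shifts of webs $P_k$. Insert this decomposition of the identity into $[P]$ and slide the projections once around the circle. This gives $[P]=\sum_k[P_k]$. So rotated webs satisfy the MOY relations at $q=1$. In particular $\dim\gamma=N$, the element $s=1-[B]$ satisfies $s^2=1$, and its partial trace is $N-(N-1)=1$.

The movie of $\mathbb{S}^1\times\sigma_+$ creates a pair of crossings, moves one of them around the circle, and cancels the pair. The two Reidemeister II maps are scalar multiples of the coevaluation and the evaluation for the dual complexes $\br{\sigma_\pm}$. So the composite is a multiple $\lambda s$ of the alternating sum of the rotated terms. Its partial trace is a rotated curl, which is isotopic to the identity cobordism. Hence $\lambda=1$. It follows that the value of $\mathbb{S}^1\times Z$ is invariant under crossing changes in $Z$. We therefore get a rigid symmetric monoidal category with symmetry $s$. The relations of the Hecke algebra give $[B^{(k)}]=\sum_{\rho\in\Sy_k}\mathrm{sgn}(\rho)\rho$, so $\Lambda^{N+1}\gamma=0$ by (F1). Endomorphisms of the unit object are central, which gives $e_k\star\gamma=\gamma\star e_k$.

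The foam $k!\,e_k$ consists of $k$ tori parallel to $\T$, fused into one $k$-labelled facet along a band parallel to $\gamma$. Its $1$-labelled facets are $k$ annuli. Choose $\delta$ with $\la\gamma,\delta\ra=1$. Cut the annuli along a second band, parallel to $\delta$, using the local relation that comes from $B^{(k)}B^{(k)}\cong[k]!\,B^{(k)}$. The two dual bases in this relation now lie on the same $k$ squares, where their products add up to a fixed polynomial. The resulting foam is unchanged if $(\gamma,\delta)$ is replaced by $(\delta,-\gamma)$. So $\gamma$ and $\delta$ define the same element $e_k$. Any two primitive classes are connected by a chain of such steps.
\end{proof}

We also need annular evaluation \cite{QR18,GW23,GHW22}, which is a statement about the horizontal trace of Soergel bimodules in characteristic zero.
\begin{enumerate}
\item[(F4)] The closure along $\gamma$ of a Soergel bimodule on $k$ strands is a summand of a sum of shifts of $\gamma^{\star k}$. The closure of $B$ is isomorphic to $[2]\Lambda^2\gamma$.
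\end{enumerate}

From now on we set the elements of positive degree in $R$ to zero, unless we say otherwise. Let $K'=\Q(g_1,\dots,g_N)$, and embed $K$ in $K'$ by sending $e_k$ to the elementary symmetric polynomial. We define
\[
\A=\Kar\big(\Fo\otimes_{\Q[e_1,\dots,e_N]}K\big),\qquad
\A'=\Kar\big(\Fo\otimes_{\Q[e_1,\dots,e_N]}K'\big).
\]
We will see in Section~\ref{sec:quot} that these categories are non-zero. Their bounded homotopy categories are idempotent complete.

\begin{lemma}\label{lem:split}
In $\A'$ we have $\gamma=\bigoplus_{i=1}^N\gamma_i$, where $D$ acts on $\gamma_i$ as $g_i$. Moreover
\[
\dim\gamma_i=1,\qquad\Lambda^2\gamma_i=0,\qquad \gamma_i\star\gamma_j\cong\gamma_j\star\gamma_i,\qquad\gamma_i\star(-\gamma)_i\cong\emptyset.
\]
\end{lemma}

\begin{proof}
The partial trace of $\Lambda^{N+1}\gamma=0$, with $D$ on $N$ strands, is the Cayley--Hamilton identity $\prod_i(D-g_i)=0$. This gives the splitting. Newton's identities give $\tr(D^m)=\sum_ig_i^m$, so $\dim\gamma_i=1$. The object $\Lambda^2\gamma_i\star\prod_{j\neq i}\gamma_j$ is a summand of $\Lambda^{N+1}\gamma=0$. The unit is a summand of $\gamma_j\star\gamma_j^\vee$, and therefore $\Lambda^2\gamma_i=0$. So the symmetry is the identity on $\gamma_i\star\gamma_i$. Bending this equation shows that the evaluation $\gamma_i\star\gamma_i^\vee\to\emptyset$ is invertible. Finally $\gamma_i^\vee=(-\gamma)_i$, because $D$ translates $-\gamma$ in the opposite direction.
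\end{proof}

We call $\gamma_i$ a \emph{colored line}. Here the index refers to the eigenvalue $g_i$, and not to the colorings in (F3).

\subsection{Intersecting curves}
An element $h\in H^N$ defines a character $a\mapsto\prod_ig_i^{\la h_i,a\ra}$ of $H$, and this character determines $h$. The \emph{weight $h$ part} $X_h$ of an object $X$ of $\Kb(\A')$ is the generalized eigenspace of the translations for this character. We say that $X$ \emph{has weights} if it is a finite sum of its weight parts. This property passes to cones and summands, and all morphisms preserve weights. The colored line $\gamma_i$ has weight $\gamma\epsilon_i$, the vector with entry $\gamma$ in position $i$ and zeros elsewhere. In a stack, each layer can be translated separately. So we can fix the weight of each layer, and the total weight is the sum of these.

A \emph{context} for $X$ is a stack $A\star X\star A'$ in which $A$ is a stack of lines. By Lemma~\ref{lem:sym}, scalars can be moved through $A$. So relations in $\A'$ remain valid in every context. Suppose that a polynomial in the translations kills all resolutions of $X$. By Proposition~\ref{prop:stack}, it then acts nilpotently in every context. In particular, a weight part that vanishes for all resolutions of $X$ also vanishes in every context.

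Let $X$ and $Y$ be shifted stacks, with weights fixed for their layers. We write $X\sim Y$ if they are connected by a zigzag of $K'$-linear combinations of morphisms of $\Dg$ that induce isomorphisms in $\Kb(\A')$ in every context. These isomorphisms commute with translations of the other layers. Thus $\sim$ is compatible with stacking colored lines. The isomorphisms of Lemma~\ref{lem:split} are of this kind.

\begin{lemma}\label{lem:cross}
If $\la\gamma,\delta\ra=1$ and $i\neq j$, then
\[
\gamma_i\star\delta_i\sim w\,(\gamma+\delta)_i,\qquad
\delta_i\star\gamma_i\sim w^{-1}(\gamma+\delta)_i,\qquad
\gamma_i\star\delta_j\sim u^2\,\delta_j\star\gamma_i .
\]
\end{lemma}

\begin{proof}
Let $W$ be the web in which $\gamma$ and $\delta$ meet in a vertex. In every context, \eqref{eq:tri} gives triangles
\[
w(\gamma+\delta)\to\gamma\star\delta\to uW,\qquad
u^{-1}W\to\delta\star\gamma\to w^{-1}(\gamma+\delta).
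\]
So $W$ has weights. The weight $\gamma\epsilon_i+\delta\epsilon_j$ does not occur in the line $\gamma+\delta$, which proves the third relation. For the other two we must show that $W_h=0$ for $h=(\gamma+\delta)\epsilon_i$.

Let $C$ be the closure of $B$ along $\gamma$, and let $\eta=\delta-\gamma$. By (F4) and Lemma~\ref{lem:split}, $C$ is a sum of shifts of objects $\gamma_a\star\gamma_b$ with $a\neq b$. So the weights of $C\star\eta$ and $\eta\star C$ have the form $\gamma\epsilon_a+\gamma\epsilon_b+\eta\epsilon_c$. Such a vector has at least two non-zero entries, so it is different from $h$.

In a disc around the vertex and the two crossings, these two diagrams are the three-strand words $B_2\sigma_1^{\pm1}\sigma_2^{\pm1}$, read in the direction of the strands. Use $B_2B_1B_2\cong B^{(3)}\oplus B_2$ and $B_2B_2\cong[2]B_2$. Up to shifts, the two complexes reduce in the usual way to
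\[
\big[\,B^{(3)}\to B_2B_1\,\big]\qquad\text{and}\qquad\big[\,B_2B_1\to B^{(3)}\,\big],
\]
with differentials of degree one. Close them up on $\T$. The two outputs of $B_1$ then run in parallel along $\gamma$ into the two inputs of $B_2$. So the closure of $B_2B_1$ contains a digon. Removing it leaves a single vertex with two loops, of classes $\gamma$ and $\gamma+\eta=\delta$. Hence this closure is $[2]W$.

In weight $h$ both closed complexes are contractible, so both differentials are isomorphisms. Their composite is an endomorphism of $B_2B_1$ of degree two. It is nilpotent, because the local endomorphism algebra is finite-dimensional. Therefore $W_h=0$.
\end{proof}

\begin{definition}
For $h\in H^N$, write each non-zero entry as $h_i=k_i\gamma^i$ with $\gamma^i$ primitive and $k_i>0$. The $i$-th layer of $S_h$ consists of $k_i$ parallel copies of the colored line $(\gamma^i)_i$, and is empty if $h_i=0$. We define $S_h$ as the stack of these $N$ layers, in order from the top, shifted by $u^{-\sum_{i<j}\la h_i,h_j\ra}$.
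\end{definition}

\begin{proposition}\label{prop:heis}
We have $S_h\star S_{h'}\sim\omega(h,h')\,S_{h+h'}$. In particular, a stack of colored lines of total weight $h$ is equivalent to $u^{m}w^{n}S_h$. Here $m$ and $n$ are the signed numbers of crossings between different colors and between equal colors.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:split}, the equivalence classes of shifted stacks of colored lines form a group. Let $a,b$ be a basis of $H$ with $\la a,b\ra=1$. The $a_i$ commute with each other, and so do the $b_i$. Lemma~\ref{lem:cross} gives $a_ib_i=w^2b_ia_i$, and $a_ib_j=u^2b_ja_i$ for $i\neq j$. For $x=ka+lb$, put $G_i(x)=w^{-kl}a_i^kb_i^l$. Then
\[
G_i(x)G_i(y)=w^{\la x,y\ra}G_i(x+y),\qquad
G_i(x)G_j(y)=u^{2\la x,y\ra}G_j(y)G_i(x)\quad(i\neq j).
\]
Every primitive class other than $\pm a,\pm b$ is a sum $y+z$ of two shorter primitive classes with $\la y,z\ra=1$. By induction and Lemma~\ref{lem:cross}, $\gamma_i=G_i(\gamma)$ for all lines $\gamma$. So the $i$-th layer of $S_h$ is $G_i(h_i)$, and the first claim follows by reordering the layers. The second follows since $\gamma_i=S_{\gamma\epsilon_i}$ and $\omega$ is bimultiplicative.
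\end{proof}

\subsection{Weight decomposition}
The stack underlying $S_h$ has $c(h)=\sum_{i<j}|\la h_i,h_j\ra|$ crossings. By the triangle inequality, every stack of colored lines of weight $h$ has at least $c(h)$ crossings between different colors.

\begin{lemma}\label{lem:gen}
If $X$ has at most $m$ double points, then $\br{X}$ lies in the thick subcategory of $\Kb(\A')$ generated by the shifts of the $\br{S_h}$ with $c(h)\leq m$.
\end{lemma}

\begin{proof}
We use induction on $m$. By \eqref{eq:tri} and the induction hypothesis, the claim does not depend on how the double points are marked. So we may apply any Reidemeister move to the underlying immersed curves that does not increase the number of double points. De Graaf and Schrijver \cite{GS97} proved that such moves bring every system of closed curves on a surface into minimal position. Assume that $X$ is in this position, and mark the double points so that its components form a stack. A null-homotopic component is then a disjoint circle, and can be replaced by $[N]$ copies of $\emptyset$.

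Consider a component of class $k\gamma$, with $\gamma$ primitive and $k>0$. By minimality it has at most $k-1$ double points. Lift it to a closed curve of winding number $k$ in the annulus $\R^2/\Z\gamma$. The oriented smoothing of the lift has at least $k$ circles, and at most one more circle than the lift has double points. So the lift has exactly $k-1$ double points, and its $k$ circles are essential and coherently oriented. It is therefore a closed braid. It is also disjoint from its translates, since the component has no further double points. Hence the component is a closed $k$-strand braid in an annulus parallel to $\gamma$.

By (F4) and Proposition~\ref{prop:stack}, $\br{X}$ lies in the thick subcategory generated by the shifts of the stack in which each such braid is replaced by $k$ parallel lines. This stack has at most $m$ crossings, because lines intersect minimally. Now apply Proposition~\ref{prop:heis}.
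\end{proof}

\begin{proposition}\label{prop:pure}
\leavevmode
\begin{enumerate}
\item Every object of $\Kb(\A')$ has weights. The complex $\br{S_h}$ is isomorphic to an object of $\A'$. Every object of $\A'$ of weight $h$ is a summand of a sum of $q$-shifts of $\br{S_h}$.
\item For every web $W$ we have $e_k\star W=W\star e_k$ in $\A$.
\item Let $W_1,\dots,W_r$ be webs. The part of $\br{W_1\star\dots\star W_r}$ with given weights of the layers is isomorphic to an object of $\A'$ placed in a single homological degree. This degree depends only on the weights.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:gen}, all objects have weights, and a diagram with fewer than $c(h)$ double points has no part of weight $h$. Let $Y$ be the stack underlying $S_h$ and $n$ its writhe. Let $V^h$ be the web obtained from $Y$ by turning all crossings into vertices. Change the crossings one at a time, using \eqref{eq:tri}. The third term of each triangle has fewer than $c(h)$ double points, so $Y_h\sim u^nV^h_h$. A coloring of the lines of $Y$ with total weight $h$ has no crossing between equal colors. By Proposition~\ref{prop:heis} it is equivalent to $u^nS_h$. Hence
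\begin{equation}\label{eq:V}
V^h_h\sim S_h\oplus\dots\oplus S_h ,
\end{equation}
with at least one summand. In particular, $\br{S_h}$ is a summand of a web.

By Lemma~\ref{lem:gen}, an object $W$ of $\A'$ of weight $h$ lies in the thick subcategory generated by the shifts of $\br{S_h}$. Since $\br{S_h}$ lies in $\A'$, this subcategory consists of the bounded complexes of summands of sums of $q$-shifts of $\br{S_h}$. The object $W$ is a summand of the degree zero term of any complex that is homotopy equivalent to it. This proves (1).

Both sides of (2) are natural endomorphisms of the identity functor. By Lemma~\ref{lem:sym} they agree on stacks of lines, hence on all $\br{S_h}$, and hence everywhere by (1).

By (2), relations in $\A'$ hold in every layer of a stack of webs. By (1), it therefore suffices to prove (3) for layers of the form $V^h_h$. Replace these layers by means of \eqref{eq:V}, starting at the top. Proposition~\ref{prop:heis} shows that the result is a sum of copies of a single shift of some $\br{S_k}$, and that this shift is determined by the weights.
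\end{proof}

\subsection{The monoidal structure}
For webs $W$ and $W'$ we define $W\otimes W'=\br{W\star W'}$. By Propositions~\ref{prop:stack} and~\ref{prop:pure}, this is a $K'$-bilinear functor from $\A'\times\A'$ to $\bigoplus_d t^d\A'$. The target consists of complexes with zero differential, so no homotopies are involved. Taking total complexes extends $\otimes$ to $\Kb(\A')$.

\begin{theorem}\label{thm:mon}
The functor $\otimes$ is a monoidal structure on $\Kb(\A')$, and the functor $\br{-}\colon\Dg\to\Kb(\A')$ is monoidal. The same holds for $\A$.
\end{theorem}

\begin{proof}
Call a filtered complex \emph{diagonal} if, for some fixed $d$, its piece of height $p$ is concentrated in homological degree $p+d$. A filtered chain map between two diagonal complexes with the same $d$ coincides with its associated graded map.

Let $C$ be the complex of a stack of $r$ diagrams, and resolve all layers. By Proposition~\ref{prop:pure}(3) and Gaussian elimination, $C$ is equivalent, by triangular maps, to a complex $C'$ whose pieces at the vertices of the cube have zero differential. Choose a translation for each layer, such that the eigenvalues of their product $\tau$ separate the finitely many tuples of weights that occur. By Proposition~\ref{prop:stack}(1), $\tau$ is represented by a triangular endomorphism of $C'$. Its diagonal entries satisfy a polynomial equation strictly, and not only up to homotopy. The same is then true of $\tau$. So $C'$ is the direct sum of the generalized eigenspaces of $\tau$, and this splitting is triangular. Each eigenspace is diagonal, again by Proposition~\ref{prop:pure}(3). This has two consequences.

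First, the differential of each eigenspace consists only of the edge maps of the cube. These are zips and unzips, stacked with the other layers. For $r=2$, the sum of the eigenspaces is thus the tensor product of the complexes of the two layers. We obtain a homotopy equivalence
\[
\mu_{X,Y}\colon\br{X}\otimes\br{Y}\to\br{X\star Y}.
\]
It is triangular, its diagonal entries are the defining identifications, and it preserves the weights of both layers. Its construction restricts to the faces of the cube.

Second, we obtain a uniqueness principle. Consider a filtered map to $C$ from a sum of diagonal complexes, indexed by tuples of weights and with the same values of $d$ as in $C'$. \emph{If the map preserves these weights in the homotopy category, then its homotopy class is determined by its associated graded map.} Indeed, its components between different weights are null-homotopic, and the others are maps between diagonal complexes.

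In particular, $\mu$ is independent of all choices. Let $f$ and $f'$ be morphisms of $\Dg$, of homological degree zero after shifting. The maps $\mu\circ(\br{f}\otimes\br{f'})$ and $\br{f\star f'}\circ\mu$ preserve the weights of both layers. They have the same associated graded map by Proposition~\ref{prop:stack}(2). So they agree, and $\mu$ is natural.

For webs, we define the associator by
\[
\alpha=\mu_{W_1,W_2\star W_3}^{-1}\circ\mu_{W_1\star W_2,W_3}\colon
(W_1\otimes W_2)\otimes W_3\to W_1\otimes(W_2\otimes W_3).
\]
It is natural because $\mu$ is, so it extends termwise to complexes. We claim that for all diagrams
\begin{equation}\label{eq:assoc}
\mu_{X_1\star X_2,X_3}\circ(\mu_{X_1,X_2}\otimes1)
=\mu_{X_1,X_2\star X_3}\circ(1\otimes\mu_{X_2,X_3})\circ\alpha .
\end{equation}
Both sides are filtered for the cube of the crossings within $X_1$, $X_2$ and $X_3$, since $\mu$ is triangular. Both preserve the three weights, since $\mu$ is natural. Their associated graded maps are the two sides of \eqref{eq:assoc} for webs, which agree by the definition of $\alpha$. So \eqref{eq:assoc} follows from the uniqueness principle with $r=3$.

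For four webs, iterating $\mu$ identifies each vertex of the pentagon with $\br{W_1\star W_2\star W_3\star W_4}$. By \eqref{eq:assoc}, all five edges become the identity. This proves the pentagon axiom for webs, and hence for complexes. The empty web is a unit.

Finally we descend to $K$. The extension $K'/K$ is Galois with group $\Sy_N$, and morphisms over $K$ are the invariant morphisms over $K'$. An object of $\Kb(\A)$ is a summand of the restriction of scalars of its extension to $K'$. So if it is isomorphic over $K'$ to a complex with zero differential, the same is true over $K$. Thus $\otimes$ is defined on $\Kb(\A)$. The maps $\mu$ are Galois invariant by the uniqueness principle, so $\mu$ and $\alpha$ are defined over $K$.
\end{proof}

From now on we write $S_h$ for $\br{S_h}$. By Proposition~\ref{prop:heis} and Theorem~\ref{thm:mon},
\begin{equation}\label{eq:SS}
S_h\otimes S_{h'}\cong\omega(h,h')\,S_{h+h'} .
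\end{equation}
So $S_h$ is invertible, and its endomorphism algebra is $E'=E\otimes_{\Q[e_1,\dots,e_N]}K'$, acting from the top.

\subsection{A quotient}\label{sec:quot}
It remains to evaluate closed foams. The evaluation has to give independent values to the tori $e_k$, so we cannot simply embed the thickened torus in $\R^3$.

\begin{lemma}\label{lem:ev}
There is a ring homomorphism $\ev\colon E\to\Q[g_1^{\pm1},\dots,g_N^{\pm1}]^{\Sy_N}$ that vanishes in non-zero degrees and sends $e_k$ to the $k$-th elementary symmetric polynomial.
\end{lemma}

\begin{proof}
We first work over $R$. Embed $\T\times[0,1]$ in $\R^3$. Robert and Wagner \cite{RW20} evaluate a closed foam $F$ as $\sum_c\la F,c\ra$, where $c$ colors each $k$-labelled facet by a $k$-element subset of $\{1,\dots,N\}$. Each term is a rational function of $x_1,\dots,x_N$, homogeneous of the degree of $F$, with poles only along the hyperplanes $x_i=x_j$. The facets whose color contains $i$ form a closed oriented surface. Let $n_i(c)\in H_2(\T\times[0,1])=\Z$ be its class, and put
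\[
\la F\ra_g=\sum_c\la F,c\ra\prod_ig_i^{n_i(c)} .
\]
This expression is multiplicative, and it is invariant under simultaneous permutations of the $x_i$ and the $g_i$.

The number $n_i(c)$ is an intersection number with a vertical segment $\{p\}\times[0,1]$. So the extra factor can be produced by decorating $F$ at its intersections with this segment, using polynomials that interpolate $x_i\mapsto g_i^{\pm1}$. We may choose the segment to miss the support of any given local relation. Hence $\la F\ra_g$ respects the relations of $\Fo$.

Next we show that $\la F\ra_g$ has no poles. For $i\neq j$, the facets whose color contains exactly one of $i$ and $j$ form a closed surface. Exchanging $i$ and $j$ on one of its components is called a Kempe move. In their proof of polynomiality, Robert and Wagner show that the sum of $\la F,c\ra$ over colorings related by such moves factors over the components. Only spherical components contribute a pole along $x_i=x_j$, and for each sphere this pole cancels between its two colorings. So the sum over colorings related by Kempe moves along spheres is already regular along $x_i=x_j$. Spheres in $\T\times[0,1]$ are null-homologous, so these moves do not change the numbers $n_i(c)$. Thus $\la F\ra_g$ is a polynomial in the $x_i$.

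We define $\ev$ by setting all $x_i$ to zero. By the rotated digon relation, $e_k$ has the same evaluation as the boundary parallel torus with label $k$. With the appropriate generator of $H_2$, this is $\sum_{|J|=k}\prod_{i\in J}g_i$.
\end{proof}

The evaluation extends to a $K$-algebra homomorphism $E\otimes_{\Q[e_1,\dots,e_N]}K\to K$. Let $\m$ be its kernel.

\begin{definition}
We define $\C=\A/\m\A$ and $\C'=\A'/\m\A'$.
\end{definition}

\begin{lemma}\label{lem:ideal}
The monoidal structures descend to $\Kb(\C)$ and $\Kb(\C')$.
\end{lemma}

\begin{proof}
It suffices to treat $\C'$. For $e\in E'$, define $\kappa(e)\in E'$ by $\gamma_i\otimes e=\kappa(e)\otimes\gamma_i$. By Proposition~\ref{prop:pure}(1) and \eqref{eq:SS}, it is enough to show that $\ev(\kappa(e))=\ev(e)$ for all $e\in E$ and all colored lines $\gamma_i$.

Lift $e$ to $R$. We claim that $e\star\gamma=\gamma\star e$ in the deformed theory. By (F3), the isomorphisms at its vertices identify a colored web with the stack of its $N$ monochrome multicurves. The local morphism spaces have dimension at most one, so each coupon becomes a multiple of a stack of monochrome cobordisms. Hence $e$ is a linear combination of products of closed monochrome surfaces in $\T\times[0,1]$. For the same reason, compressing such a surface or deleting an innermost sphere only introduces a scalar. Closed incompressible surfaces in $\T\times[0,1]$ are boundary parallel. So we may assume that $e$ is a product of monochrome parallel tori. Each of these is the trace of an endomorphism $f\,D^{\pm1}$ of $\gamma$, where $f$ is a polynomial in the dot. Dots commute with the symmetry in Lemma~\ref{lem:sym}, so these traces are central. This proves the claim.

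It follows that $\gamma\star e-e\star\gamma$ is $R$-torsion. So the closed foams $\tr\big((\gamma\star e-e\star\gamma)D^m\big)$ have zero evaluation for all $m$. The projection to $\gamma_i$ is a polynomial in $D$, and it has trace one. Therefore $\kappa(e)-e$ is a $K'$-linear combination of these closed foams.
\end{proof}

We define $\Kh$ as the composite $\Link(\T)\to\Dg\to\Kb(\C)$. It is monoidal by Proposition~\ref{prop:stack}, Theorem~\ref{thm:mon} and Lemma~\ref{lem:ideal}. For a link in a ball, the complex reduces by local relations to the usual $\gl_N$ complex. This proves Theorem~\ref{thm:main}(1).

\subsection{Product formula}
In $\C'$ we have $\End(S_h)=K'$, concentrated in degree zero, and there are no morphisms between different weights. By Proposition~\ref{prop:pure}(1), $\C'$ is semisimple, and its simple objects are the $q$-shifts of the $S_h$. The Galois group permutes the colors. By Proposition~\ref{prop:heis}, it sends $S_h$ to the objects $S_k$ with $k\in\Sy_Nh$, without shifts.

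To construct $M_h$, group the non-zero entries of $h$ according to the rays that they span. For a ray with primitive generator $\gamma$, these entries are $\lambda_1\gamma,\lambda_2\gamma,\dots$ for a partition $\lambda$. Apply the Schur functor of $\lambda$ to $\gamma$, using Lemma~\ref{lem:sym}. The result is a summand of a cable of $\gamma$, defined over $\Q$. By Lemma~\ref{lem:split}, its weights are those of the representation of $GL_N$ with highest weight $\lambda$, multiplied by $\gamma$. Let $Y^h$ be the tensor product of these objects over all rays, in some order.

The weight $h$ occurs exactly once in $Y^h$. Indeed, for every weight $k$ of $Y^h$, the triangle inequality gives $\sum_i|k_i|\leq\sum_i|h_i|$ for Euclidean lengths. Equality holds only if no color is used by two different rays. So the weight $h$ determines the weight of each factor. These weights are extremal and have multiplicity one.

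\begin{definition}
The \emph{extremal weight projector} of $Y^h$ is the projection to the sum of its parts with weights in $\Sy_Nh$. It is a Galois invariant polynomial in the translations, so it is defined over $K$. We let $M_h$ be its image, shifted by the power of $u$ for which
\begin{equation}\label{eq:M}
M_h\otimes_KK'\cong\bigoplus_{k\in\Sy_Nh}S_k .
\end{equation}
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2),(3) and of Corollaries~\ref{cor:FG} and~\ref{cor:kunneth}]
As in the proof of Theorem~\ref{thm:mon}, $M_h$ is an object of $\A$, and hence of $\C$. Over $K'$, any object of $\C$ is a sum of shifts of the $S_k$ with Galois invariant multiplicities. So it becomes isomorphic to a sum of shifts of the $M_h$. Morphism spaces in $\C$ are finite-dimensional, so by the Noether--Deuring theorem the two objects are isomorphic over $K$. The algebra $\End(M_h)$ becomes a product of copies of $K'$ after extending scalars, and the Galois group permutes the factors transitively. It is therefore a field. This proves (2). Statement (3) follows in the same way from \eqref{eq:SS} and \eqref{eq:M}.

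For $N=2$, put $Q=S_{(x,y)}\oplus S_{(y,x)}$. Then \eqref{eq:SS} gives
\[
P_x\otimes P_y\cong w^dP_{x+y}\oplus u^dQ,\qquad
P_{x-y}\otimes M_{(y,y)}\cong(uw)^dQ
\]
over $K'$. Since $w=q$, Corollary~\ref{cor:FG} follows. For Corollary~\ref{cor:kunneth}, let $\mathcal{H}(L,h)$ be the bigraded space of morphisms from $S_h$ to $\Kh(L)$ in $\Kb(\C')$. Then $\Kh(L)\cong\bigoplus_h\mathcal{H}(L,h)\otimes S_h$ naturally in $L$, and we apply $\mu$ and \eqref{eq:SS}.
\end{proof}

\begin{remark}
In \cite{QW18} the $1$-labelled parallel torus is set to zero, rather than made generic. For $N=2$, the product formula also holds in that setting. The proofs of Lemmas~\ref{lem:split} and~\ref{lem:cross} then invert only $g_1$, $g_2$ and $g_1-g_2$, since $B^{(3)}=0$. So Proposition~\ref{prop:heis} remains valid for $(g_1,g_2)=(\sqrt{-1},-\sqrt{-1})$, where $e_1=0$. It gives the isomorphism of Corollary~\ref{cor:FG} for the complexes of the superposed projectors.
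\end{remark}

\subsection{Decategorification}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
By (2), the group $K_0(\Kb(\C))$ is free over $\Z[q^{\pm1}]$ on the classes $[M_h]$. By (3), the map $[M_h]\mapsto m_h$ is an algebra isomorphism onto $\mathbb{T}_N^{\Sy_N}$. The classes $[\Kh(L)]$ satisfy \eqref{eq:skein} by \eqref{eq:tri}, and the antisymmetrizer on $N+1$ strands vanishes by (F1). Since $\Kh$ is monoidal, we get a homomorphism of $H$-graded algebras
\[
\psi\colon\Sk_N(\T)\to\mathbb{T}_N^{\Sy_N}\otimes\Q(q).
\]

Put $p_x=\sum_iX^{x\epsilon_i}$. The image of $\psi$ contains $p_\gamma$ for every line $\gamma$. With $d=\la x,y\ra$ and $u=-q^N$ we have
\[
p_xp_y-u^{2d}p_yp_x=(w^d-u^{2d}w^{-d})\,p_{x+y},
\]
and the coefficient is non-zero for $d\neq0$. Every non-zero class is a sum of two non-parallel primitive classes: in a suitable basis, $(k,0)=(k-1,1)+(1,-1)$. So the image contains all $p_x$. The product of the $p_{h_i}$ over the non-zero entries of $h$ is a non-zero multiple of $m_h$, plus orbit sums with fewer non-zero entries. By induction, $\psi$ is surjective.

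By \cite{GJV23}, the framed skein algebra is the ring of $\Sy_N$-invariants in a quantum torus with generic parameter. That quantum torus is simple, and $\Sy_N$ acts on it by outer automorphisms. So the ring of invariants is simple \cite{Mon80}. Hence $\Sk_N(\T)$ has no graded ideals other than zero and itself. The kernel of $\psi$ is a proper graded ideal, so it is zero.
\end{proof}

\end{document}
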